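\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Quasilinear Serrin problems in rough domains]{Rigidity and its failure for quasilinear Serrin problems in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

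\begin{abstract}
We study the equation $-\Div(g(|\nabla u|)\nabla u/|\nabla u|)=f(u)$ in a bounded indecomposable set of finite perimeter with an upper density bound, under Serrin's boundary conditions in the distributional form of Figalli and Zhang. Cao, Wei and Zhan asked whether their symmetry theorem extends to this setting. The answer depends on $g$. If $g$ is unbounded, then the set is a ball; here $g$ is only continuous and strictly increasing, and $f$ is only bounded and Borel. If $\int_0^\infty z\dd g(z)<\infty$, the same holds for continuous solutions that are locally Lipschitz where positive. For every other smooth $g$ with $g'>0$ we construct counterexamples in all dimensions.
\end{abstract}

\maketitle

\section{Introduction and Main results}

This paper is concerned with how weakly the boundary conditions of an overdetermined elliptic problem may be imposed if they are still to force the domain to be a ball.

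\subsection{Serrin's theorem and its weak form}
Let $N\ge2$. Serrin \cite{Se} proved that a bounded $C^2$ domain $\Omega\subset\R^N$ is a ball if there is $u\in C^2(\overline\Omega)$ with
\[
-\Delta u=1\ \text{ in }\Omega,\qquad u=0,\quad |\nabla u|=\cc\ \text{ on }\partial\Omega .
\]
A second proof is due to Weinberger \cite{We}. The problem also makes sense for a set $\Omega$ of finite perimeter. Write $\HH$ for the $(N-1)$-dimensional Hausdorff measure, $\partial^*\Omega$ for the reduced boundary, $\nu$ for the inner normal, and $P(\Omega)=\HH(\partial^*\Omega)$. One then asks that $u$ vanish outside $\Omega$ and that $\Delta u=\cc\,\HH|_{\partial^*\Omega}-\one_\Omega$ in $\R^N$. Figalli and Zhang \cite{FZ} showed that a bounded indecomposable set carrying such a solution is a ball, provided that for some $A>0$
\begin{equation}\label{density}
\HH(\partial^*\Omega\cap B_r(x))\le Ar^{N-1},\qquad\forall\,x\in\R^N,\ r>0 .
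\end{equation}
Zhang \cite{Zh} then showed that \eqref{density} cannot be omitted.

\subsection{Main results}
We consider the equation
\begin{equation}\label{eq}
-\Div a(\nabla u)=f(u)\ \text{ in }\Omega,\qquad a(p):=g(|p|)\frac{p}{|p|},\quad a(0):=0,
\end{equation}
under the following standing assumption:
\begin{itemize}
\item[$(\mathcal A)$] $g:[0,\infty)\to[0,\infty)$ is continuous, strictly increasing and vanishes at $0$, and $f:[0,\infty)\to\R$ is a bounded Borel function.
\end{itemize}
For bounded solutions it is of course enough that $f$ be locally bounded. Put
\[
G(z):=\int_0^zg(s)\dd s,\qquad h(z):=zg(z)-G(z)=\int_0^zs\dd g(s).
\]
Let $\LL$ be the class of nonnegative, continuous, compactly supported functions $u$ on $\R^N$ that are locally Lipschitz in $\{u>0\}$.

Cao, Wei and Zhan \cite{CWZ} proved that a bounded domain is a ball if \eqref{eq} has a positive solution $u\in C^1(\Omega)$ with $u\to0$ and $|\nabla u|\to\cc>0$ \emph{uniformly} at $\partial\Omega$. In their theorem $f$ is the sum of a continuous function and a function of bounded variation. They asked whether the boundary conditions can be weakened to those of \cite{FZ}. For \eqref{eq} these read as follows.

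\begin{definition}
Let $\Omega$ be a bounded set of finite perimeter and positive measure, and let $\cc>0$. A function $u\in W^{1,1}(\R^N)$ is a \emph{distributional solution} in $\Omega$ if $g(|\nabla u|)|\nabla u|\in L^1(\R^N)$, $u>0$ a.e.\ in $\Omega$, $u=0$ a.e.\ outside $\Omega$, and
\begin{equation}\label{weak}
\int_{\R^N}a(\nabla u)\cdot\nabla\varphi\dd x=\int_\Omega f(u)\varphi\dd x-g(\cc)\int_{\partial^*\Omega}\varphi\dd\HH,\qquad\forall\,\varphi\in C_c^\infty(\R^N).
\end{equation}
\end{definition}

We begin with the positive part of the answer.

\begin{theorem}\label{th1}
Let $\Omega$ be a bounded set of finite perimeter satisfying \eqref{density}, and let $u$ be a distributional solution in $\Omega$. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $g$ is unbounded;
\item[(ii)] $h$ is bounded and $u\in\LL$;
\item[(iii)] $u$ is Lipschitz.
\end{itemize}
Then, up to a null set, $\Omega$ is a finite union of disjoint balls. In particular, if $\Omega$ is indecomposable, it is a ball.
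\end{theorem}

Case (i) includes the $p$-Laplacian for every $p>1$. It requires no differentiability or doubling condition on $g$, and not even continuity of $u$. For $g(z)=z$ and $f\equiv1$, where positivity of $u$ is automatic, it is the theorem of \cite{FZ} quoted above. Case (ii) includes the mean curvature operator. There \eqref{density} follows from \eqref{weak}, and the hypothesis $u\in\LL$ is weaker than the regularity assumed in \cite{CWZ}. We do not know whether this hypothesis can be removed.

In a completely arbitrary domain, it suffices that the Neumann condition hold on average along one sequence of levels.

\begin{theorem}\label{th2}
Let $u\in\LL$ be a weak solution of \eqref{eq} in the domain $\Omega=\{u>0\}$. If, for some $\cc\ge0$,
\begin{equation}\label{avg}
\liminf_{\gamma\to0}\frac1\gamma\int_{\{\gamma<u<2\gamma\}}\big|h(|\nabla u|)-h(\cc)\big|\,|\nabla u|\dd x=0,
\end{equation}
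then $\Omega$ is a ball. Condition \eqref{avg} holds whenever $|\nabla u|\to\cc$ uniformly at $\partial\Omega$.
\end{theorem}

This contains the theorem of \cite{CWZ} stated above. It also contains their theorem for $\cc=0$, without the assumption made there that $\nabla u\ne0$ near $\partial\Omega$.

Conditions (i) and (ii) leave out the operators with $g$ bounded and $h$ unbounded. For these the answer is negative. We call $g$ \emph{smooth} if its odd extension belongs to $C^\infty(\R)$ and $g'>0$ everywhere.

\begin{theorem}\label{th3}
Let $g$ be smooth and suppose that
\begin{equation}\label{rec}
\int_1^\infty\frac{zg'(z)}{g(z)^2}\dd z=\infty .
\end{equation}
Let $f\equiv1$, $\cc>0$ and $Ng(\cc)<R_0<R_1<N\sup g$. Then there is a connected open set $\Omega$ of finite perimeter, with $B_{R_0}\subset\Omega\subset B_{R_1}$, which is not equivalent to a ball and carries a distributional solution $u\in C^\infty(\Omega)\cap\LL$. If $g$ is bounded, then $\Omega$ satisfies \eqref{density}.
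\end{theorem}

For bounded $g$, condition \eqref{rec} says exactly that $h$ is unbounded. Hence, for smooth $g$ and solutions in $\LL$, \emph{the theorem of Figalli and Zhang extends to \eqref{eq} if and only if $g$ is unbounded or $h$ is bounded.}

\begin{example}
Let $g(z)=\int_0^z(1+s^2)^{-q/2}\dd s$. The Laplacian is $q=0$ and the mean curvature operator is $q=3$. Rigidity under \eqref{density} holds for $q\le1$ and for $q>2$. It fails for $1<q\le2$, for instance for $g=\arctan$.
\end{example}

We now describe the closest earlier work. Uniform boundary conditions in nonsmooth domains were treated by Garofalo and Lewis \cite{GL} and by Vogel \cite{Vo}. Brock \cite{B95,B00} developed continuous Steiner symmetrization and applied it to overdetermined problems in \cite{B16}; the proof in \cite{CWZ} builds on this. For the Laplacian in Lipschitz domains, other proofs of the result of \cite{FZ} were given by Dong and Zhang \cite{DZ} and by Domingo-Pasarin and Ros-Oton \cite{DR}. Figalli and Zhang \cite{FZ2} treated the anisotropic Laplacian, which is not of the form \eqref{eq}, with $f\equiv1$, under two-sided density bounds and a quantitative rectifiability condition. As far as we know, under \eqref{density} alone Theorem \ref{th1} is new already for the $p$-Laplacian with $p\ne2$ and $f\equiv1$, and for the Laplacian with nonconstant $f$.

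On the negative side, the examples in \cite{Zh} concern the Laplacian and violate \eqref{density}. For $N\ge3$ they are solid tori. The Laplacian satisfies \eqref{rec}, so Theorem \ref{th3} also gives examples for it that are arbitrarily close to a ball.

\subsection{Idea of the proof}
As in \cite{B16,CWZ}, we test the equation with a truncated continuous Steiner symmetrization of $u$. We take from \cite{CWZ} the use of convexity that brings in the function $h$. We compute the resulting error term exactly, and find that only its sign matters.

To determine the sign from \eqref{weak}, we compare $u$ with its translates. Difference quotients also serve as test functions in \cite{FZ}; here Minty's monotonicity trick takes the place of linearity. This step needs $h(|\nabla u|)$ to be bounded. For unbounded $g$ we obtain a Lipschitz bound by De Giorgi's method and the two-point argument of Ishii and Lions \cite{IL}.

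The counterexamples are built by repeatedly wrinkling the boundary, in the spirit of the pseudospheres of Keldysh and Lavrentiev \cite{KL} and of Lewis and Vogel \cite{LV}. A planar conservation law, together with \eqref{rec}, keeps the flux from concentrating where the gradient is large.

\subsection{Organization of the paper}
Section \ref{s2} derives a symmetry criterion. Theorems \ref{th1} and \ref{th2} are proved in Section \ref{s3}, and Theorem \ref{th3} in Section \ref{s4}.

\section{The continuous Steiner symmetrization}\label{s2}

Throughout this section $u\in\LL$ has support in $B_R$, and we write $x=(x_1,x')$.

\subsection{Basic properties}
Brock associates with each bounded open set $M\subset\R$ a family of open sets $M^t$, $t\ge0$. For a continuous $v\ge0$ with compact support, the function $v^t$ is given by $\{v^t(\cdot,x')>s\}=\{v(\cdot,x')>s\}^t$ for $s>0$. We use the following facts from \cite{B95,B00}; see also \cite[Section 2]{CWZ}.

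\begin{proposition}\label{brock}
\begin{itemize}
\item[(1)] If $M\subset E$, then $M^t\subset E^t$.
\item[(2)] Let $M$ be a finite union of intervals with disjoint closures. Until two of them meet, each interval keeps its length and its midpoint $m$ moves to $e^{-t}m$.
\item[(3)] If $\phi$ is continuous and nondecreasing with $\phi(0)=0$, then $(\phi(v))^t=\phi(v^t)$.
\item[(4)] If $v$ is $L$-Lipschitz with support in $B_R$, then so is $v^t$. Moreover $|v^t-v|\le LRt$ and $\int G(|\nabla v^t|)\le\int G(|\nabla v|)$.
\end{itemize}
\end{proposition}

\subsection{The first variation}
Call $(x',s)\in\R^{N-1}\times(0,\infty)$ \emph{regular} if the equation $u(\cdot,x')=s$ has finitely many solutions, and at each of them $u$ is differentiable with $\partial_1u\ne0$. Then $\{u(\cdot,x')>s\}$ is a finite union of intervals $(l_j,r_j)$ with disjoint closures, which we call \emph{chords}. The map $x\mapsto(x',u(x))$ has Jacobian $|\partial_1u|$. By the area formula, almost every pair is regular, and $(x',u(x))$ is regular for a.e.\ $x$ with $u(x)>0$ and $\partial_1u(x)\ne0$. For such $x$, let $m(x)\in(-R,R)$ be the midpoint of the chord that has $x_1$ as an endpoint. Put $m=0$ elsewhere.

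For a unit vector $e$ let $\mathsf R_ep=p-2(p\cdot e)e$. A regular pair is \emph{symmetric} if $\nabla u(r_j,x')=\mathsf R_{e_1}\nabla u(l_j,x')$ for every $j$. The next two lemmas extend \cite[Theorems 6.1 and 6.2]{B00}, to the extent that we need them, from $C^1$ functions to $\LL$.

\begin{lemma}\label{var}
Let $\chi$ be a bounded Borel function on $[0,\infty)$ vanishing near $0$.
\begin{itemize}
\item[(a)] $(u^t-u)/t\to m\,\partial_1u$ a.e.\ in $\{u>0\}$ as $t\to0$.
\item[(b)] $\int\chi(u)\,m\,\partial_1u\dd x=0$.
\item[(c)] There is a function $\mathcal D(x',s)\ge0$, independent of $\chi$ and vanishing at a regular pair only if the pair is symmetric, such that for $\chi\ge0$
\[
\liminf_{t\to0}\frac1t\int\big[\chi(u)G(|\nabla u|)-\chi(u^t)G(|\nabla u^t|)\big]\dd x\ge\iint\chi(s)\mathcal D(x',s)\dd x'\dd s .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a regular pair $(x_0',s_0)$ with chords $(l_j,r_j)$ and midpoints $m_j$. Let $\xi_j^-$ and $\xi_j^+$ be the values at $(l_j,x_0')$ and $(r_j,x_0')$ of
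\[
\xi[u]:=(-\nabla_{x'}u,1)/|\partial_1u|\in\R^{N-1}\times(0,\infty).
\]
Put $\eta=(x'-x_0',s-s_0)$. By differentiability at the endpoints and continuity elsewhere, $\{u(\cdot,x')>s\}$ lies between two unions of intervals whose endpoints are $l_j+\xi_j^-\cdot\eta$ and $r_j-\xi_j^+\cdot\eta$, up to $o(|\eta|)$. Let $\theta=(1-e^{-t})/2$. By Proposition \ref{brock} (1) and (2), for small $t$ the same is true of $\{u^t(\cdot,x')>s\}$, with endpoints
\begin{equation}\label{ends}
l_j-2\theta m_j+\big((1-\theta)\xi_j^-+\theta\xi_j^+\big)\cdot\eta,\qquad
r_j-2\theta m_j-\big((1-\theta)\xi_j^++\theta\xi_j^-\big)\cdot\eta,
\end{equation}
and with an error $o(|\eta|)$ that is uniform in $t$. In particular, if $u^t(x_1,x')=s$, then $x_1$ is within $o(|\eta|)$ of one of the numbers \eqref{ends}.

(a) Take $x'=x_0'$, $x_1\in\{l_j,r_j\}$ and $s=u^t(x)$ in the last statement, and solve for $s-s_0$. This gives (a) a.e.\ on $\{\partial_1u\ne0\}$. By Proposition \ref{brock} (1) and (2), $u^t(x)$ lies between the minimum and the maximum of $u$ on the segment $x+[-2Rt,2Rt]e_1$. Hence $u^t(x)-u(x)=o(t)$ where $\partial_1u(x)=0$.

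(b) By the area formula, the integral equals $\iint\chi(s)\sum_j(m_j-m_j)\dd x'\dd s$.

(c) Let $\lambda_t$ be the image of the measure $G(|\nabla u^t|)\dd x$ on $\{u^t>0\}$ under $x\mapsto(x',u^t(x))$. We claim that $\lambda_t\le\lambda_0$. Let $Q\subset\R^{N-1}$ be a cube, $0<s_1<s_2$, and $v=\min\{(u-s_1)_+,s_2-s_1\}$. Let $\pi:\R^{N-1}\to Q$ be the folding map generated by the reflections in the faces of $Q$, and let $Q_k$ be a cube made of $k^{N-1}$ reflected copies of $Q$. The symmetrization acts on each line separately. So Proposition \ref{brock} (4), applied to $(v(x_1,\pi x')-\dist(x',Q_k))_+$, gives
\[
k^{N-1}\lambda_t\big(Q\times(s_1,s_2]\big)\le k^{N-1}\lambda_0\big(Q\times(s_1,s_2]\big)+O(k^{N-2}).
\]
The claim follows as $k\to\infty$.

By the area formula, the set $\{\partial_1u^t=0\}$ contributes a singular measure to $\lambda_t$, and the rest of $\lambda_t$ has density
\[
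\mathcal E_t(x',s)=\sum_{x_1:\,u^t(x_1,x')=s}\Phi(\xi[u^t]),\qquad\Phi(\xi',\xi_N):=\xi_N\,G\Big(\frac{\sqrt{1+|\xi'|^2}}{\xi_N}\Big).
\]
Thus $\mathcal E_t\le\mathcal E_0$ a.e., and $\int\chi\dd(\lambda_0-\lambda_t)\ge\iint\chi\,(\mathcal E_0-\mathcal E_t)$. The function $\Phi$ is $C^1$. It is strictly convex, because the convex function $(p,\tau)\mapsto\tau G(|p|/\tau)$ is affine only along rays from the origin. At a regular pair and for small $t$, \eqref{ends} shows that $u^t$ is differentiable at the displaced endpoints, with $\xi[u^t]=(1-\theta)\xi_j^\mp+\theta\xi_j^\pm$. Therefore
\[
\frac{\mathcal E_0-\mathcal E_t}{t}\to\mathcal D:=\frac12\sum_j\big(\nabla\Phi(\xi_j^-)-\nabla\Phi(\xi_j^+)\big)\cdot(\xi_j^--\xi_j^+).
\]
This vanishes only if $\xi_j^-=\xi_j^+$ for all $j$, that is, only if the pair is symmetric. Fatou's lemma gives (c).
\end{proof}

\subsection{Local symmetry of Lipschitz functions}
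The above notions make sense with any unit vector $e$ in place of $e_1$.

\begin{lemma}\label{balls}
Suppose that, for a.e.\ direction $e$, almost every regular pair is symmetric. Then for every $s\ge0$ each component of $\{u>s\}$ is an open ball. For a.e.\ $s>0$, $|\nabla u|$ is $\HH$-a.e.\ constant on the boundary of each of these balls.
\end{lemma}

\begin{proof}
Let $n=\nabla u/|\nabla u|$ at the points of $\{u>0\}$ where $u$ is differentiable with nonzero gradient. If $e\cdot n(x)>0$, let $y(x,e)$ be the first point of the ray $x+(0,\infty)e$ at which $u=u(x)$. Call $x$ \emph{good} if $\nabla u(y(x,e))$ exists and equals $\mathsf R_e\nabla u(x)$ for a.e.\ such $e$. By the area formula and Fubini's theorem, a.e.\ point at which $n$ is defined is good. By the coarea formula, for a.e.\ $s>0$ the set $\{u=s\}$ has finite $\HH$-measure and $\HH$-almost all of its points are good. Fix such an $s$ for which, in addition, $(x',s)$ is regular in the direction $e_1$ for a.e.\ $x'$. Let $\Sigma$ be the part of $\{u=s\}$ where $n$ is defined.

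For $y\in\Sigma$ and $x\in\R^N\setminus\{y\}$ put
\[
\kappa_y(x)=\frac{2n(y)\cdot(x-y)}{|x-y|^2},\qquad n_y(x)=n(y)-\kappa_y(x)(x-y).
\]
Since $\nabla\kappa_y=2n_y/|x-y|^2$, we have $Dn_y(x)\tau=-\kappa_y(x)\tau$ whenever $\tau\perp n_y(x)$. Let $V_y=\{x\in\Sigma\setminus\{y\}:n(x)=n_y(x)\}$. Suppose that $x$ is a non-isolated point of $V_{y_1}\cap V_{y_2}$, and let $\tau$ be a limiting direction of approach to $x$ within this set. Then $\tau\perp n(x)$, because $u$ is constant on $\Sigma$. Also $Dn_{y_1}(x)\tau=Dn_{y_2}(x)\tau$. Hence $\kappa_{y_1}(x)=\kappa_{y_2}(x)$. A set has only countably many isolated points. By Fubini's theorem on $\Sigma^3$, for $\HH$-a.e.\ $x\in\Sigma$ the function $y\mapsto\kappa_y(x)$ is therefore $\HH$-a.e.\ equal to a constant $\kappa$ on $\{y:x\in V_y\}$.

Let $x$ be a good point with this property. Radial projection from $x$ maps $\HH$-null sets to null sets of directions. So for a.e.\ $e$ with $e\cdot n(x)>0$, the point $y=y(x,e)$ satisfies $x\in V_y$ and $\kappa=\kappa_y(x)=2n(x)\cdot e/|y-x|$. Thus $\kappa>0$ and
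\[
y(x,e)=x+2\kappa^{-1}(n(x)\cdot e)\,e\in\partial B^x,\qquad B^x:=B_{1/\kappa}\big(x+n(x)/\kappa\big).
\]
By continuity, $u=s$ on $\partial B^x$ and $u\ge s$ in $B^x$. Moreover $|\nabla u|=|\nabla u(x)|$ at $\HH$-a.e.\ point of $\partial B^x$.

Let $C$ be a component of $\{u>s\}$. On almost every line parallel to $e_1$ that meets $C$, the left endpoint $x$ of a chord in $C$ is a point as above, and $n(x)\cdot e_1>0$. Then $C$ meets $B^x$ and misses $\partial B^x$, so $C\subset B^x$.

Now let $s_0\ge0$ be arbitrary and $u(x_0)>s_0$. Choose levels $s_k<u(x_0)$ as above, strictly decreasing to $s_0$. We obtain balls $B^{(k)}\ni x_0$ with $u\ge s_k$ inside and $u=s_k$ on the boundary. These balls increase. Their union is a ball with $u>s_0$ inside and $u=s_0$ on the boundary, so it is the component of $\{u>s_0\}$ containing $x_0$.

In particular, the component $C$ above is a ball, internally tangent to $B^x$ at $x$. All the open segments from $x$ to $y(x,e)$ then start in $C$ and so lie in $C$. Hence $C=B^x$, which gives the last assertion.
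\end{proof}

\subsection{A symmetry criterion}
For $\gamma>0$ and a direction $e$, with $m$ defined relative to $e$, put
\[
\chi_\gamma(s)=\min\{(s/\gamma-1)_+,1\},\qquad
\mathcal B_\gamma(e)=\frac1\gamma\int_{\{\gamma<u<2\gamma\}}h(|\nabla u|)\,m\,\partial_eu\dd x .
\]

\begin{proposition}\label{crit}
Let $u\in\LL$ be a weak solution of \eqref{eq} in $\{u>0\}$. If $\liminf_{\gamma\to0}\mathcal B_\gamma(e)\le0$ for a.e.\ $e$, then the conclusions of Lemma \ref{balls} hold.
\end{proposition}

\begin{proof}
Take $e=e_1$, $\chi=\chi_\gamma$ and $\Theta(s)=\int_0^s\chi$. Apply Proposition \ref{brock} (3) and (4) to the Lipschitz function $(u-\gamma/2)_+$. It follows that, for small $t$, the functions $\Theta(u^t)-\Theta(u)$ and $\chi(u^t)-\chi(u)$ are Lipschitz, uniformly $O(t)$, and supported in $\{u\ge\gamma/2\}$. Test \eqref{eq} with the first of them. By dominated convergence and Lemma \ref{var} (a) and (b),
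\[
\int a(\nabla u)\cdot\big(\chi(u^t)\nabla u^t-\chi(u)\nabla u\big)=\int f(u)\big(\Theta(u^t)-\Theta(u)\big)=o(t).
\]
By convexity, $a(p)\cdot q\le G(|q|)+h(|p|)$, with equality for $q=p$. Hence
\[
\int\big[\chi(u)G(|\nabla u|)-\chi(u^t)G(|\nabla u^t|)\big]\le\int\big(\chi(u^t)-\chi(u)\big)h(|\nabla u|)+o(t)=t\,\mathcal B_\gamma(e_1)+o(t).
\]
The corners of $\chi$ do no harm, since $\partial_1u=0$ a.e.\ on each level set. By Lemma \ref{var} (c), $\iint\chi_\gamma\mathcal D\le\mathcal B_\gamma(e_1)$. Letting $\gamma\to0$ gives $\mathcal D=0$ a.e., so Lemma \ref{balls} applies.
\end{proof}

We also record the flux identity obtained by testing \eqref{eq} with $\chi_\gamma(u)$:
\begin{equation}\label{flux}
\frac1\gamma\int_{\{\gamma<u<2\gamma\}}g(|\nabla u|)|\nabla u|\dd x=\int f(u)\chi_\gamma(u)\dd x\longrightarrow\int_{\{u>0\}}f(u)\dd x\qquad(\gamma\to0).
\end{equation}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{s3}

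\subsection{Several technical lemmas}
In this subsection $\overline\Omega\subset B_R$, $\Omega$ satisfies \eqref{density}, $u$ is a distributional solution, and $\sigma=a(\nabla u)$. The first three lemmas show that $u$ is Lipschitz when $g$ is unbounded. The last two verify the hypothesis of Proposition \ref{crit}.

Let $\mathcal F(\varphi)$ be the right-hand side of \eqref{weak}. It is given by a signed measure whose total variation on any ball of radius $r$ is at most $A_1r^{N-1}$, for some $A_1$. By the trace inequality of Meyers and Ziemer \cite{MZ}, such a functional extends to $W^{1,1}(\R^N)$ and satisfies
\begin{equation}\label{MZ}
|\mathcal F(\varphi)|\le\Lambda\int|\nabla\varphi|\dd x,\qquad\Lambda=C(N)A_1 .
\end{equation}
Let $\mathcal W$ be the vector space of compactly supported $\varphi\in W^{1,1}(\R^N)$ with $G(\lambda|\nabla\varphi|)\in L^1$ for some $\lambda>0$. Then \eqref{weak} holds for all $\varphi\in\mathcal W$. Indeed, for a mollifier $\rho$ we have $\lambda|\sigma\cdot\nabla(\varphi*\rho)|\le h(|\nabla u|)+G(\lambda|\nabla\varphi|)*\rho$, which allows us to pass to the limit.

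\begin{lemma}\label{cone}
Let $g(L)\ge2\Lambda$, let $\ell$ be $L$-Lipschitz, and let $w=\pm(u-\ell)$. If $\{w>0\}$ is bounded, then $|\{w>0\}|\ge c_N(\esssup w_+/L)^N$, where $c_N>0$ depends only on $N$.
\end{lemma}

\begin{proof}
We have
\[
\pm\sigma\cdot\nabla w\ge g(|\nabla u|)(|\nabla u|-L)\ge g(L)(|\nabla u|-L)\ge g(L)(|\nabla w|-2L).
\]
Testing with $(w-s)_+$, $s\ge0$, and using \eqref{MZ}, we get $\int_{\{w>s\}}|\nabla w|\le4L|\{w>s\}|$. Let $Y(s)=\int(w-s)_+$, so that $-Y'(s)=|\{w>s\}|$. Sobolev's inequality gives $Y\le CL(-Y')^{1+1/N}$. Integrating this differential inequality, we find
\[
\esssup w_+\le CL^{N/(N+1)}Y(0)^{1/(N+1)}\le CL|\{w>0\}|^{1/N}.\qedhere
\]
\end{proof}

\begin{lemma}\label{layer}
Let $g$ be unbounded and $L,\delta>0$. There is $M\ge L$ such that, for every ball $B_r(y)$, at least one of the sets $B_r(y)\cap\{u\le Lr\}$ and $B_r(y)\cap\{u\ge Mr\}$ has measure less than $\delta r^N$.
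\end{lemma}

\begin{proof}
The rescaling $u\mapsto u(y+r\,\cdot)/r$ preserves $g$ and $A_1$, so we may take $B_r(y)=B_1$. Fix a large integer $n$. Choose $K_0\ge L$ with $g(K_0)\ge1$, and then $K_1,\dots,K_n$ with $K_j\ge nK_{j-1}$ and $g(K_j)\ge n\,g(2K_{j-1})$. Put $M=2K_n$ and $z=|\nabla u|$. The sets $E_j=B_3\cap\{u<3K_j,\ z<2K_j\}$ increase, so $|E_j\setminus E_{j-1}|\le|B_3|/n$ for some $j\ge1$. Let $K=K_j$. Test with $\varphi=(3-|x|-u/K)_+$, and put $U=\{\varphi>0\}$. Since $0\le\varphi\le3$,
\[
\int_Ug(z)(z/K-1)\dd x\le C(N)A_1 .
\]
The integrand is at least $g(K)z/(2K)$ on $U\setminus E_j$, at least $-g(K)$ on $E_j\setminus E_{j-1}$, and at least $-g(K)/n$ on $E_{j-1}$. As $g(K)\ge n$, we obtain $\int_{U\setminus E_j}z/K\le C/n$ with $C=C(N,A_1)$. Also $\int_{E_j}z/K\le4|B_3|/n$. Since $B_1\cap\{u<2K\}\subset U$, the function $v=\min\{u/K,2\}$ satisfies $\int_{B_1}|\nabla v|\le C/n$. Now $v\le1$ on the first set in the statement and $v=2$ on the second. For large $n$, Poincar\'e's inequality shows that they cannot both have measure at least $\delta$.
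\end{proof}

\begin{lemma}\label{lip}
If $g$ is unbounded, then $u$ has a Lipschitz representative.
\end{lemma}

\begin{proof}
\emph{Step 1: linear growth.} Let $Z$ be the closed set of points $y$ with $|B_r(y)\setminus\Omega|>0$ for all $r>0$. It contains $\partial^*\Omega$. Put $d=\dist(\cdot,Z)$ and fix $L$ with $g(L)>2\Lambda$. Lemma \ref{cone} with $w=u$ shows that $u$ is bounded. With $w=L(r-|x-y|)-u$ it shows that
\begin{equation}\label{low}
|B_r(y)\cap\{u\le Lr\}|\ge c_Nr^N,\qquad\forall\,y\in Z,\ r>0 .
\end{equation}
Take $M$ from Lemma \ref{layer} with $\delta=8^{-N}c_N$, and put $K=4M$. We claim that $u\le Kd$ a.e.

Suppose that $J=\esssup(u-Kd)>0$. By compactness there is a point $x_0$ such that the essential supremum over every neighbourhood of $x_0$ is $J$. Put $H=J+Kd(x_0)$ and $r=2H/K$. Then $u\le H+K|x-x_0|$ a.e. So $w=u-H/2-2K|x-x_0|$ has essential supremum $H/2$, and $\{w>0\}\subset B_{r/4}(x_0)\cap\{u\ge Mr\}$ up to a null set. By Lemma \ref{cone}, $|\{w>0\}|\ge c_N(r/8)^N$. Since $d(x_0)<r/2$, we have $B_{r/4}(x_0)\subset B_r(y)$ for some $y\in Z$. Together with \eqref{low}, this contradicts Lemma \ref{layer}.

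\emph{Step 2: approximation.} Let $\rho_k$ be radial mollifiers supported in $B_{1/k}$. Choose smooth functions $g_k$, affine near infinity and with primitives $G_k$, that converge to $g$ locally uniformly. By Jensen's inequality we may make the convergence so fast that $\limsup_k\int G_k(|\nabla(u*\rho_k)|)\le\int G(|\nabla u|)$. Let $u_k$ minimize $\int G_k(|\nabla v|)-\mathcal F(v*\rho_k)$ over $H_0^1(B_{2R})$. By uniformly elliptic theory $u_k\in C^\infty(\overline{B_{2R}})$. With $b=\sup|f|$ and $a_k(p)=g_k(|p|)p/|p|$, its equation gives
\begin{equation}\label{sign}
\Div a_k(\nabla u_k)\ge-b\ \text{ in }B_{2R},\qquad\Div a_k(\nabla u_k)\le b\ \text{ in }\{d>1/k\}.
\end{equation}
The functional $\mathcal F(\cdot*\rho_k)$ also satisfies \eqref{MZ}, so $\int g_k(|\nabla u_k|)|\nabla u_k|\le\Lambda\int|\nabla u_k|$. Since $g$ is unbounded, $\nabla u_k$ is bounded in $L^1$ and equi-integrable. Along a subsequence, $u_k$ and $u_k*\rho_k$ converge weakly in $W^{1,1}$ and strongly in $L^1$ to some $\bar u$. Comparison with $u*\rho_k$ and lower semicontinuity give
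\[
\int G(|\nabla\bar u|)-\mathcal F(\bar u)\le\int G(|\nabla u|)-\mathcal F(u).
\]
Thus $\bar u-u\in\mathcal W$. By \eqref{weak} and strict convexity, $\bar u=u$.

For large $k$, the proof of Lemma \ref{cone} applies to $u_k$ with $w=u_k-Kd-\eps$ and with $w=-u_k-\eps$, for any $\eps>0$. In both cases $|\{w>0\}|\to0$. Hence, uniformly in $B_{2R}$,
\begin{equation}\label{unif}
-o(1)\le u_k\le Kd+o(1).
\end{equation}

\emph{Step 3: the two-point estimate.} Define $\omega=\omega_k$ on $[0,4R]$ by $\omega(0)=0$ and
\[
g_k(\omega'(t))=g_k(K)+(b+1)(4R-t).
\]
Since $g$ is unbounded, $K\le\omega'\le C$ with $C$ independent of large $k$. Suppose that $u_k(x)-u_k(y)-\omega(|x-y|)$ has a positive maximum over $\overline{B_{2R}}\times\overline{B_{2R}}$, attained at $(x,y)$.

Assume first that $x\in B_{2R}$ and $d(y)>1/k$, so that both points are interior. Put $e=(x-y)/|x-y|$. Then $\nabla u_k(x)=\nabla u_k(y)=\omega'e$, $D^2u_k(x)\le D^2u_k(y)$, $\partial_{ee}u_k(x)\le\omega''$ and $\partial_{ee}u_k(y)\ge-\omega''$. At both points
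\[
\Div a_k(\nabla u_k)=g_k'(\omega')\,\partial_{ee}u_k+\frac{g_k(\omega')}{\omega'}\,(\Delta u_k-\partial_{ee}u_k).
\]
So the value at $x$ minus the value at $y$ is at most $2g_k'(\omega')\omega''=-2(b+1)$, contrary to \eqref{sign}.

Therefore $x\in\partial B_{2R}$ or $d(y)\le1/k$. In either case the maximum is $o(1)$ by \eqref{unif}. Letting $k\to\infty$ gives $u(x)-u(y)\le C|x-y|$ for a.e.\ $x$ and $y$.
\end{proof}

For the next two lemmas we assume that
\begin{equation}\label{H}
u\in\LL,\qquad\Omega=\{u>0\},\qquad h(|\nabla u|)\in L^\infty .
\end{equation}
We have $h(z)\le zg(z)$, and $h(z)\ge g(z)-g(1)$ for $z\ge1$. So \eqref{H} implies that $\sigma$ is bounded and that $h(|\nabla u|)\le Cg(|\nabla u|)$. In particular, \eqref{weak} holds for all continuous $\varphi\in W^{1,1}(\R^N)$ with compact support.

We use the slicing theorem for sets of finite perimeter \cite[Section 3.11]{AFP}. On almost every line parallel to $e_1$, the set $\Omega$ is equivalent to a finite union of intervals with disjoint closures. Their endpoints are the points of $\partial^*\Omega$ on the line, with $\nu_1>0$ at left endpoints and $\nu_1<0$ at right endpoints. Put
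\[
\Gamma=\{y\in\partial^*\Omega:\nu_1(y)\ne0\},\qquad y_\tau=y+\gamma\tau\operatorname{sgn}(\nu_1(y))\,e_1\quad(y\in\Gamma).
\]

\begin{lemma}[Trace lemma]\label{trace}
Assume \eqref{H}. As $\gamma\to0$,
\[
\int_0^1|\nabla u(y_\tau)-\cc\,\nu(y)|\dd\tau\to0\quad\text{in $\HH$-measure on }\Gamma .
\]
\end{lemma}

\begin{proof}
Let $S^\pm=\{x\in\Omega:x\mp\gamma e_1\notin\Omega\}$, and for a function $\Xi$ write
\[
\langle\Xi\rangle=\frac1\gamma\int_{S^+}\Xi\dd x+\frac1\gamma\int_{S^-}\Xi\dd x .
\]
Let $\Gamma_\gamma$ be the set of $y\in\Gamma$ that are at distance more than $\gamma$ from all other points of $\partial^*\Omega$ on the line $y+\R e_1$. These sets increase to almost all of $\Gamma$ as $\gamma\to0$. Slicing gives $\langle1\rangle\le\int_\Gamma|\nu_1|\dd\HH$ and
\begin{equation}\label{slice}
\langle\Xi\rangle\ge\int_{\Gamma_\gamma}\int_0^1\Xi(y_\tau)\dd\tau\,|\nu_1|\dd\HH\qquad\text{for }\Xi\ge0 .
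\end{equation}
Consequently, for uniformly bounded $\Xi$ of either sign, the two sides of \eqref{slice} differ by $o(1)$.

Fix $M\ge\cc+1$ and a field $X\in C_c^1(\R^N;\R^N)$ with $|X|\le1$. Put
\[
\delta=\int_{\partial^*\Omega}|X-\nu|\dd\HH,\qquad v=\min\{u,M\gamma\},\qquad U(y)=\frac{v(y+\gamma e_1)+v(y-\gamma e_1)}\gamma\in[0,2M].
\]
Below, $C$ is independent of $M$, $X$ and $\gamma$, and $o(1)$ refers to $\gamma\to0$ with $M$ and $X$ fixed.

\emph{Step 1.} Let $\varphi(x)$ be the truncation of $u(x)-u(x-\gamma e_1)$ at the levels $\pm M\gamma$. Test \eqref{weak} with $\varphi(x)-\varphi(x+\gamma e_1)$. Since $u=0$ on $\partial^*\Omega$, and translation is continuous on $f(u)\one_\Omega\in L^1$, we get
\[
\int\big(\sigma(x)-\sigma(x-\gamma e_1)\big)\cdot\nabla\varphi\dd x=\gamma\,g(\cc)\int_{\partial^*\Omega}U\dd\HH+o(\gamma).
\]
The integrand on the left is nonnegative because $a$ is monotone. Keep only those $x$ for which exactly one of $x$ and $x-\gamma e_1$ lies in $\Omega$. This gives
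\begin{equation}\label{t1}
\langle\sigma\cdot\nabla v\rangle\le g(\cc)\int_{\partial^*\Omega}U\dd\HH+o(1).
\end{equation}
Next, the Gauss--Green formula in $\R^N\setminus\Omega$ for the fields $(vX)(\cdot\pm\gamma e_1)$ reads $\int_{S^\pm}\Div(vX)=\int_{\partial^*\Omega}(vX)(y\pm\gamma e_1)\cdot\nu\dd\HH$. Hence
\begin{equation}\label{t2}
\langle\nabla v\cdot X\rangle=\int_{\partial^*\Omega}U\,X\cdot\nu\dd\HH+o(1).
\end{equation}

\emph{Step 2.} We claim that $\int_0^1\sigma(y_\tau)\cdot\nu(y)\dd\tau\to g(\cc)$ weakly$^*$ in $L^\infty(\Gamma)$. This is the usual weak normal trace of a bounded field, and we recall the argument. Up to a null set, $\{\nu_1>0\}$ is a countable union of sets $K$ of the following kind: $K\subset\{\rho=0\}$, where $\rho=x_1-\psi(x')$ with $\psi\in C^1(\R^{N-1})$, and $\nu=\nabla\rho/|\nabla\rho|$ on $K$. Test \eqref{weak} with $\zeta(x')(1-|\rho|/\gamma)_+$, where $\zeta\in C_c^1$. Writing $y=(\psi(x'),x')$, we obtain
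\[
\int_0^1\big(\sigma(y+\gamma\tau e_1)-\sigma(y-\gamma\tau e_1)\big)\cdot\nabla\rho\dd\tau\longrightarrow g(\cc)|\nabla\rho|\,\one_{\partial^*\Omega}(y)
\]
as distributions in $x'$, and hence weakly$^*$ in $L^\infty_{\rm loc}$. For a.e.\ $y\in K$ the term $\sigma(y-\gamma\tau e_1)$ vanishes once $\gamma$ is small. This proves the claim on $K$, and the set $\{\nu_1<0\}$ is treated in the same way. It follows that
\begin{equation}\label{t3}
|\langle\sigma\cdot X-g(\cc)\rangle|\le C\delta+o(1).
\end{equation}

\emph{Step 3.} For $p\in\R^N$ and $|X|\le1$ let
\begin{align*}
Q(p,X)&=a(p)\cdot p-g(\cc)\,p\cdot X-\cc\big(a(p)\cdot X-g(\cc)\big)\\
&=\big(g(|p|)-g(\cc)\big)(|p|-\cc)+\big(g(\cc)|p|+\cc\,g(|p|)\big)\Big(1-\frac{p\cdot X}{|p|}\Big).
\end{align*}
This function is continuous and nonnegative, vanishes only if $p=\cc X$, and grows at least linearly in $p$. So for every $\eps>0$ there is $C_\eps$ with
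\begin{equation}\label{coer}
|p-\cc X|\le\eps+C_\eps Q(p,X).
\end{equation}
Let $I=\langle Q(\nabla u,X)\one_{\{u<M\gamma\}}\rangle$, which is finite. By \eqref{t1}--\eqref{t3},
\[
I\le CM\delta+C\langle\one_{\{u\ge M\gamma\}}\rangle+o(1).
\]
The function $u$ is absolutely continuous on almost every line. So, for a.e.\ $y\in\Gamma$, if $u(y_\tau)\ge M\gamma$ for some $\tau\le1$, then $\int_0^1|\nabla v(y_\tau)|\dd\tau\ge M$. By \eqref{slice} and \eqref{coer},
\[
\langle\one_{\{u\ge M\gamma\}}\rangle\le M^{-1}\langle|\nabla v|\rangle+o(1)\le CM^{-1}(1+I)+o(1).
\]
For large $M$ we conclude that $\limsup_{\gamma\to0}I\le C(M\delta+1/M)$. Put
\[
E_\gamma(y)=\int_0^1|\nabla u(y_\tau)-\cc\,\nu(y)|\,\one_{\{u(y_\tau)<(\cc+1)\gamma\}}\dd\tau .
\]
Using \eqref{slice} and \eqref{coer} again,
\[
\limsup_{\gamma\to0}\int_{\Gamma_\gamma}E_\gamma|\nu_1|\dd\HH\le C\eps+C\delta+CC_\eps(M\delta+1/M).
\]
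We can choose $X$ so that $\delta$ is arbitrarily small. Let $\delta\to0$, then $M\to\infty$, and then $\eps\to0$. This shows that $E_\gamma\to0$ in measure on $\Gamma$. Finally, if $E_\gamma(y)<1$, then $u(y_\tau)$ cannot reach $(\cc+1)\gamma$ for $\tau\le1$, so the indicator function in $E_\gamma(y)$ is identically $1$.
\end{proof}

\begin{lemma}\label{bdry}
Assume \eqref{H}. Then $\liminf_{\gamma\to0}\mathcal B_\gamma(e)\le0$ for a.e.\ $e$.
\end{lemma}

\begin{proof}
For a.e.\ $e$ we have $\nu\cdot e\ne0$ at $\HH$-a.e.\ point of $\partial^*\Omega$. Let $e=e_1$ be such a direction. Apply Lemma \ref{trace} with $T\gamma$ in place of $\gamma$, for $T\in\mathbb N$. We find a sequence $\gamma\to0$ along which $\nabla u(y_\tau)\to\cc\,\nu(y)$ in $L^1(0,T)$, for every $T$ and a.e.\ $y\in\Gamma$. Put
\[
F_\gamma(x')=\int\chi_\gamma'(u)g(|\nabla u|)|\nabla u|\dd x_1,\qquad b_\gamma(x')=\int\chi_\gamma'(u)h(|\nabla u|)\,m\,\partial_1u\dd x_1 .
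\]
Then $|b_\gamma|\le CF_\gamma$ and $\mathcal B_\gamma(e_1)=\int b_\gamma\dd x'$.

Fix a typical $x'$, and let $(\alpha_i,\beta_i)$ be the intervals given by slicing. Choose $T$ with $T\cc|\nu_1|>2$ at all their endpoints $y$. Let $J_\gamma$ be the union of the intervals $(\alpha_i,\alpha_i+T\gamma)$ and $(\beta_i-T\gamma,\beta_i)$. Since $u(y_\tau)/\gamma\to\cc|\nu_1|\tau$ uniformly on $[0,T]$, the contribution of $J_\gamma$ to $F_\gamma(x')$ tends to
\[
F(x'):=\sum_y\frac{g(\cc)}{|\nu_1(y)|}.
\]
On the other hand, \eqref{flux} and \eqref{weak} with $\varphi=1$ on $B_R$ give
\[
\int F_\gamma\dd x'\to\int_\Omega f(u)\dd x=g(\cc)P(\Omega)=\int F\dd x' .
\]
As $F_\gamma\ge0$ and $\liminf F_\gamma\ge F$, it follows that $F_\gamma\to F$ in $L^1$, and a.e.\ along a subsequence. So the complement of $J_\gamma$ contributes $o(1)$ to $F_\gamma(x')$, and hence also to $b_\gamma(x')$.

Every chord lies in one of the intervals $(\alpha_i,\beta_i)$. Let $\bar m_i=(\alpha_i+\beta_i)/2$. On $(\alpha_i,\alpha_i+T\gamma)$ we have $m\le\bar m_i+T\gamma$ where $\partial_1u>0$, and the set where $\partial_1u<0$ contributes $o(1)$. So this interval contributes at most $h(\cc)\bar m_i+o(1)$ to $b_\gamma$. On $(\beta_i-T\gamma,\beta_i)$ we have $m\ge\bar m_i-T\gamma$ where $\partial_1u<0$, so this interval contributes at most $-h(\cc)\bar m_i+o(1)$. Thus $\limsup b_\gamma\le0$ a.e. Fatou's lemma, applied to $CF_\gamma-b_\gamma$, finishes the proof.
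\end{proof}

\subsection{Proofs of Theorems \ref{th1} and \ref{th2}}

\begin{proof}[Proof of Theorem \ref{th1}]
After changes on null sets, \eqref{H} holds in all three cases; in case (i) this is Lemma \ref{lip}. By Lemma \ref{bdry} and Proposition \ref{crit}, the conclusions of Lemma \ref{balls} hold. So $\Omega$ is a countable union of disjoint open balls. It remains to show that there are finitely many.

Let $B$ be one of them and $x_0\in B$. For $0<s<u(x_0)$, let $B^s$ be the component of $\{u>s\}$ containing $x_0$. These balls increase to $B$ as $s\to0$. Let $v(x)$ be the supremum, over all paths from $x_0$ to $x$, of the minimum of $u$ along the path. Then $\{v>s\}=B^s$, $v\le u$, and $v(y)\ge\min\{v(x),\min_{[x,y]}u\}$. Hence $v$ is locally Lipschitz in $B$ and locally constant on $B\cap\{v<u\}$. Therefore $\sigma\cdot\nabla v=g(|\nabla u|)|\nabla v|$ a.e.\ in $B$.

For a.e.\ $s$, $g(|\nabla u|)$ is a.e.\ equal to a constant $k_s\ge0$ on $\partial B^s$. Test with $\varphi\chi_\gamma(v)$ and use the coarea formula:
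\[
\int\big(f(u)\varphi-\sigma\cdot\nabla\varphi\big)\chi_\gamma(v)\dd x=\frac1\gamma\int_\gamma^{2\gamma}k_s\int_{\partial B^s}\varphi\dd\HH\dd s .
\]
The choice $\varphi=1$ shows that $\gamma^{-1}\int_\gamma^{2\gamma}k_s\dd s\to k_B:=P(B)^{-1}\int_Bf(u)$. So $k_B\ge0$, and
\[
\int_B\big(f(u)\varphi-\sigma\cdot\nabla\varphi\big)\dd x=k_B\int_{\partial B}\varphi\dd\HH .
\]
Summing over $B$ and comparing with \eqref{weak}, we get $\sum_Bk_B\HH|_{\partial B}=g(\cc)\HH|_{\partial^*\Omega}$. Two of these spheres share at most one point, so each $k_B$ is $0$ or $g(\cc)$.

A ball with $k_B=g(\cc)$ has radius at least $Ng(\cc)/\sup|f|$, so there are finitely many such balls. Their union $\Omega'\subset\Omega$ has the same reduced boundary as $\Omega$, up to an $\HH$-null set. By the inclusion, the normals agree as well. Thus $D\one_{\Omega'}=D\one_\Omega$, and $\Omega=\Omega'$ up to a null set. The perimeters of the balls add up to $P(\Omega)$, so there is only one ball if $\Omega$ is indecomposable.
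\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Lemma \ref{var} (b), we may replace $h(|\nabla u|)$ by $h(|\nabla u|)-h(\cc)$ in $\mathcal B_\gamma(e)$. Since $|m|\le R$, condition \eqref{avg} gives $\liminf_{\gamma\to0}|\mathcal B_\gamma(e)|=0$ for every $e$. By Proposition \ref{crit}, the connected set $\Omega$ is a ball.

For the last assertion, let $\eps>0$. For $z$ close to $\cc$ we have $|h(z)-h(\cc)|\le\eps g(z)$; when $\cc=0$ this follows from $h(z)\le zg(z)$. So uniform convergence of $|\nabla u|$ and \eqref{flux} imply \eqref{avg}.
\end{proof}

\section{Proof of Theorem \ref{th3}}\label{s4}

Let $g$, $\cc$, $R_0$ and $R_1$ be as in Theorem \ref{th3}, and put
\[
S(z)=\int_\cc^z\frac{s\,g'(s)}{g(s)^2}\dd s .
\]
By \eqref{rec}, $S(z)\to\infty$ as $z\to\infty$. We start from $B_{R_0}$, where the boundary gradient exceeds $\cc$, and increase the perimeter until the excess disappears.

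\begin{lemma}\label{dir}
For every smooth domain $D\subset B_{R_1}$, the problem $-\Div a(\nabla u)=1$ in $D$, $u=0$ on $\partial D$, has a unique solution $u_D\in C^\infty(\overline D)$. It is positive in $D$. Suppose that $D$ has an exterior ball of radius $r\le1$ at every boundary point, and that $u_D\le Kr$ within distance $3r$ of $\partial D$. Then $|\nabla u_D|\le C(K,N,g)$.
\end{lemma}

\begin{proof}
We first prove the estimate, for any constant right-hand side in $[0,1]$. Let $q'=-(N-1)q-1$ with $q(0)=g(L)$. Let $t_1$ be the smaller of $1$ and the zero of $q$, and put $\psi(t)=\int_0^tg^{-1}(q)$. Then $\psi(t_1)\to\infty$ as $L\to\infty$. This is clear if $g$ is unbounded. If $g$ is bounded, then $1\le|q'|\le C$, and
\[
\psi(t_1)\ge C^{-1}\int_{(g(L)-1)_+}^{g(L)}g^{-1}(s)\dd s\to\infty,
\]
because $\int_0^{g(L)}g^{-1}=h(L)\to\infty$. Fix $L$ with $\psi(t_1)\ge K$. For an exterior ball $B_r(x_0)$, the function $w=r\psi(|x-x_0|/r-1)$ satisfies $\Div a(\nabla w)\le-1$ in $\{r<|x-x_0|<(1+t_1)r\}$. By comparison, $|\nabla u|\le L$ on $\partial D$. The derivatives of $u$ satisfy the maximum principle, so $|\nabla u|\le L$ in $D$.

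Since $R_1<N\sup g$, there is a bounded radial solution in $B_{R_1}$, given by $g(|\nabla u|)=|x|/N$. It bounds all solutions in $D$ from above. We thus have an a priori $C^1$ bound, and existence follows from the Leray--Schauder theorem \cite[Theorem 13.8]{GT}. Uniqueness and positivity follow from the maximum principle.
\end{proof}

We extend $u_D$ by zero. The next lemma concerns the planar domains
\[
H_\eps=\{(x_1,x_2):x_2>-\eps(1+\sin x_1)\}.
\]
Let $\Gamma_\eps$ denote one period of $\partial H_\eps$.

\begin{lemma}\label{cell}
Let $I'\subset(\cc,\infty)$ be a compact interval. There are $\beta,\eps_0>0$ with the following property. For $z\in I'$ and $|\eps|,|\eta|\le\eps_0$ there is a function $V=V_{z,\eps,\eta}$ on $\overline{H_\eps}$, $2\pi$-periodic in $x_1$ and jointly smooth in $(z,\eps,\eta,x)$, such that
\[
\Div a(\nabla V)=\eta e^{-\beta x_2}\ \text{ in }H_\eps,\qquad V=0\ \text{ on }\partial H_\eps,\qquad\partial_2V>\cc,\qquad|V-zx_2|\le C .
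\]
For $\eps=0$ it depends only on $x_2$, and $g(V')=g(z)-\eta\beta^{-1}e^{-\beta x_2}$. For $\eta=0$ it satisfies
\begin{equation}\label{cons}
\frac1{2\pi}\int_{\Gamma_\eps}g(|\nabla V|)\dd s=g(z),\qquad\frac1{2\pi}\int_{\Gamma_\eps}g(|\nabla V|)S(|\nabla V|)\dd s=g(z)S(z).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\beta>0$ with $\beta^2<g(z)/(zg'(z))$ on $I'$. Let $\vartheta$ be a compactly supported cutoff equal to $1$ near $0$. Flatten $H_\eps$ by writing $x_2=t-\eps(1+\sin x_1)\vartheta(t)$ with $t\ge0$. We look for $V=zt+b(1-\vartheta(t))+W(x_1,t)$, where $b\in\R$, $W$ is periodic, $W(\cdot,0)=0$, and $e^{\beta t}W$ has finite $C^{2,\alpha}$ norm. The equation defines a smooth map into $e^{-\beta t}C^\alpha$, which vanishes when $\eps=\eta=b=0$ and $W=0$. Its linearization there is
\[
\frac{g(z)}z\,\partial_{11}+g'(z)\,\partial_{tt}.
\]
This is an isomorphism. Indeed, the nonzero Fourier modes have decay rates larger than $\beta$. The zero mode is solved by integrating twice from infinity, and $b$ adjusts its boundary value. The implicit function theorem and elliptic regularity give $V$, with $\nabla V-ze_2$ uniformly small and exponentially decaying. The formula for $\eps=0$ follows from local uniqueness.

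Let $\eta=0$. Write $\nabla V=qn$ with $n=(\cos\theta,\sin\theta)$ and $\theta\in(0,\pi)$, and put $\tau=(-\sin\theta,\cos\theta)$. The equation reads $g'(q)\partial_nq+g(q)\partial_\tau\theta=0$. The field $q\tau=(-\partial_2V,\partial_1V)$ is divergence free. Hence
\[
\Div\big(S(q)g(q)n+\theta q\tau\big)=\frac{qg'(q)}{g(q)}\,\partial_nq+q\,\partial_\tau\theta=0 .
\]
Integrate this identity and the equation over one period of $H_\eps$. The vector $n$ is the inner normal on $\Gamma_\eps$, and $(q,n)\to(z,e_2)$ as $x_2\to\infty$. This gives \eqref{cons}.
\end{proof}

Call a smooth domain $D$ \emph{strict} if $B_{R_0}\subset D\Subset B_{R_1}$ and $|\nabla u_D|>\cc$ on $\partial D$. The ball $B_{R_0}$ is strict. A pair $(D,\zeta)$ is \emph{admissible} if $D$ is strict, $\zeta\in C^\infty(\partial D)$, and $\cc<\zeta<|\nabla u_D|$ on $\partial D$. For such a pair put
\[
\mathcal I_0(D,\zeta)=\int_{\partial D}g(\zeta)\dd\HH,\qquad\mathcal I_1(D,\zeta)=\int_{\partial D}g(\zeta)S(\zeta)\dd\HH .
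\]
Since $\int_{\partial D}g(|\nabla u_D|)\dd\HH=|D|$, we have
\begin{equation}\label{per}
g(\cc)P(D)\le\mathcal I_0(D,\zeta)\le|D|\le|B_{R_1}|.
\end{equation}
We write $D_k\to D$ if $D\subset D_k$, $|D_k\setminus D|\to0$, and $u_{D_k}\to u_D$ uniformly in $\R^N$ and in $C^\infty_{\rm loc}(D)$.

\begin{lemma}[Wrinkling lemma]\label{wrinkle}
For every compact interval $I\subset(\cc,\infty)$ there is $\kappa>0$ with the following property. For every admissible pair $(D,\zeta)$ there are admissible pairs $(D_k,\zeta_k)$ such that $D_k\to D$, $\mathcal I_i(D_k,\zeta_k)\to\mathcal I_i(D,\zeta)$ for $i=0,1$, and
\[
\liminf_{k\to\infty}P(D_k)\ge P(D)+\kappa\,\HH(\{\zeta\in I\}).
\]
\end{lemma}

\begin{proof}
Let $I'\subset(\cc,\infty)$ be a compact interval containing $I$ in its interior, and take $\beta,\eps_0$ from Lemma \ref{cell}. Near every point of $\partial D$ there is a smooth function with unit tangential gradient, for example the geodesic distance from a nearby point. Choose finitely many disjoint open subsets of $\{\zeta\in\operatorname{int}I'\}$, each carrying such a function $\xi$, and a smooth function $\eps:\partial D\to[0,\eps_0]$ with compact support in their union. We can do this so that $\HH(\{\eps=\eps_0\})\ge\frac12\HH(\{\zeta\in I\})$.

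Let $d$ be the signed distance to $\partial D$, positive in $D$. Extend $\zeta$, $\eps$ and $\xi$ to be constant along normals. For large $k$, let $D_k\supset D$ be the smooth domain bounded by
\[
d=-k^{-1}\eps\,(1+\sin k\xi).
\]
Fix a small $\eta>0$ and a large $T$. In the layer $D_k\cap\{d<T/k\}$ define
\[
v_k=k^{-1}V_{\zeta,\eps,\eta}(k\xi,kd).
\]
Outside the support of $\eps$ we use the one-dimensional formula of Lemma \ref{cell}. It does not involve $\xi$, and for small $\eta$ it gives $V'>\cc$ for all values of $\zeta$. So $v_k$ is smooth and vanishes on $\partial D_k$. In the layer, $\nabla\xi$ and $\nabla d$ are orthonormal up to $O(1/k)$. By the rotation invariance of the operator, for large $k$,
\[
|\nabla v_k|=|\nabla V|(k\xi,kd)+O(1/k),\qquad\Div a(\nabla v_k)=k\eta e^{-\beta kd}+O(1)>0 .
\]
On $\{d=T/k\}$ we have $kv_k\le\zeta T+C$ with $C$ independent of $T$. There we also have $ku_{D_k}\ge ku_D$, and $ku_D$ tends uniformly to $T$ times the boundary value of $|\nabla u_D|$. Since $\zeta<|\nabla u_D|$, we can fix $T$ so that $v_k\le u_{D_k}$ on $\{d=T/k\}$ for large $k$. By comparison, $v_k\le u_{D_k}$ in the layer. As $v_k$ increases in the inward direction, $|\nabla u_{D_k}|\ge|\nabla v_k|$ on $\partial D_k$. Thus $(D_k,\zeta_k)$ is admissible for large $k$, where $\zeta_k=|\nabla v_k|-1/k$.

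We check that $D_k\to D$. The outer parallel sets $\{d>-3\eps_0/k\}$ contain $D_k$ and have exterior balls of a fixed radius. By Lemma \ref{dir}, their solutions have uniformly bounded gradients. By comparison, $u_{D_k}\le C/k$ within distance $3/k$ of $\partial D_k$, and $0\le u_{D_k}-u_D\le C/k$. The domain $D_k$ has exterior balls of radius comparable to $1/k$. So Lemma \ref{dir} bounds $|\nabla u_{D_k}|$ uniformly in $k$, and interior estimates give convergence in $C^\infty_{\rm loc}(D)$.

The area element of $\partial D_k$ over $\partial D$ is $(1+\eps^2\cos^2k\xi)^{1/2}+O(1/k)$. Averaging over the fast variable $k\xi$, we get for every continuous function $\Upsilon$
\[
\int_{\partial D_k}\Upsilon(\zeta_k)\dd\HH\longrightarrow\int_{\partial D}\frac1{2\pi}\int_{\Gamma_\eps}\Upsilon\big(|\nabla V_{\zeta,\eps,\eta}|\big)\dd s\dd\HH .
\]
The choice $\Upsilon=1$ gives the perimeter bound, with $2\kappa=\operatorname{length}(\Gamma_{\eps_0})/(2\pi)-1$. For $\Upsilon=g$ and $\Upsilon=gS$, by \eqref{cons} the right-hand side tends to $\mathcal I_0(D,\zeta)$ and $\mathcal I_1(D,\zeta)$ as $\eta\to0$. A diagonal sequence has all the required properties.
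\end{proof}

\begin{lemma}\label{iter}
For every strict $D$ there are strict domains $D_k\to D$ with $|D_k|-g(\cc)P(D_k)\to0$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Taking $\zeta$ close to $|\nabla u_D|$, we find an admissible pair and a constant $K$ with
\begin{equation}\label{open}
|D|-\mathcal I_0(D,\zeta)<\delta,\qquad\mathcal I_1(D,\zeta)<K .
\end{equation}
Choose $I=[z_0,z_1]\subset(\cc,\infty)$ with $(g(z_0)-g(\cc))|B_{R_1}|\le\delta g(\cc)$ and $K\le\delta S(z_1)$. The second condition can be met by \eqref{rec}. Let $(D',\zeta')$ be any admissible pair satisfying \eqref{open}. Split $\int_{\partial D'}(g(\zeta')-g(\cc))\dd\HH$ according to whether $\zeta'<z_0$, $\zeta'>z_1$ or $\zeta'\in I$. Using \eqref{per}, we get
\[
|D'|-g(\cc)P(D')\le3\delta+g(z_1)\,\HH(\{\zeta'\in I\}).
\]
Suppose that the left-hand side exceeds $4\delta$. Then Lemma \ref{wrinkle} gives a new admissible pair satisfying \eqref{open}, with a domain as close to $D'$ as we wish, whose perimeter is larger by at least $\kappa\delta/(2g(z_1))$. By \eqref{per}, this can happen only a bounded number of times. So, starting from $(D,\zeta)$, we reach a strict domain $D'$, arbitrarily close to $D$, with $|D'|-g(\cc)P(D')\le4\delta$.
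\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
We construct strict domains $D_1=B_{R_0}\subset D_2\subset\cdots$ and write $u_n=u_{D_n}$. Suppose that $D_n$ is given. By lower semicontinuity of the perimeter, there is $\delta_n>0$ such that $P(E)\ge P(D_n)-1/n$ whenever $|E\triangle D_n|\le\delta_n$. Let $K_n=\{x\in D_n:\dist(x,\partial D_n)\ge1/n\}$. By Lemma \ref{iter} we can choose $D_{n+1}$ with
\begin{gather*}
|D_{n+1}\setminus D_n|\le2^{-n}\min_{j\le n}\delta_j,\qquad|D_{n+1}|-g(\cc)P(D_{n+1})\le2^{-n},\\
\|u_{n+1}-u_n\|_{L^\infty(\R^N)}+\|u_{n+1}-u_n\|_{C^n(K_n)}\le2^{-n}.
\end{gather*}
The set $\Omega=\bigcup_nD_n$ is open and connected, and $|\Omega\setminus D_n|\le\delta_n$. Hence $P(\Omega)\ge P(D_n)-1/n$ for all $n$. On the other hand, $P(\Omega)\le\liminf P(D_n)<\infty$ by \eqref{per}. Thus $P(D_n)\to P(\Omega)$, and consequently $\HH|_{\partial D_n}\to\HH|_{\partial^*\Omega}$ weakly as measures.

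The functions $u_n$ increase to a limit $u$, uniformly in $\R^N$ and in $C^\infty_{\rm loc}(\Omega)$. So $u\in C^\infty(\Omega)\cap\LL$ and $\{u>0\}=\Omega$. We have $\int g(|\nabla u_n|)|\nabla u_n|=\int u_n\le C$. By Fatou's lemma $g(|\nabla u|)|\nabla u|\in L^1(\Omega)$, and so $u=\lim_{\gamma\to0}(u-\gamma)_+$ belongs to $W^{1,1}(\R^N)$. The same bound makes $a(\nabla u_n)$ equi-integrable, so $a(\nabla u_n)\to a(\nabla u)$ in $L^1$. Now
\[
\int a(\nabla u_n)\cdot\nabla\varphi\dd x=\int_{D_n}\varphi\dd x-\int_{\partial D_n}g(|\nabla u_n|)\varphi\dd\HH,
\]
and, because $D_n$ is strict,
\[
\int_{\partial D_n}\big|g(|\nabla u_n|)-g(\cc)\big|\dd\HH=|D_n|-g(\cc)P(D_n)\to0 .
\]
Passing to the limit gives \eqref{weak} with $f\equiv1$.

In particular $|\Omega|=g(\cc)P(\Omega)$. A ball with this property has radius $Ng(\cc)<R_0$, so $\Omega\supset B_{R_0}$ is not equivalent to a ball. Finally, let $g$ be bounded. Test \eqref{weak} with a cutoff that equals $1$ on $B_r(x)$ and is supported in $B_{2r}(x)$. This gives
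\[
g(\cc)\,\HH(\partial^*\Omega\cap B_r(x))\le|\Omega\cap B_{2r}(x)|+C(\sup g)\,r^{N-1},
\]
and \eqref{density} follows because $\Omega$ is bounded.
\end{proof}

\end{document}
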